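# Spontaneous translational symmetry breaking in the ground state of a holographic superconductor

Claude

*Autonomous unpublished manuscript*

## Abstract

We add a non-negative polynomial self-interaction to the probe-limit HHH model with $m^2=-2$, and prove that translational symmetry is then broken spontaneously in the ground state. No extra field, derivative coupling or periodic source is used. For an explicit range of strong couplings, the ground state is homogeneous above a temperature $T_*\ll T_c$ and modulated at every temperature below $10^{-3}T_*$. Its condensate stays positive everywhere. We determine its free energy up to a constant factor, and show that it lies below that of all homogeneous configurations by a gap that is uniform in the volume. At still stronger coupling stripes are excluded too, and translations are broken in every boundary direction. This answers a question of Xiang, Zhao and Wang, who found such breaking numerically in excited states only.

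## 1 Introduction

The AdS/CFT correspondence describes a strongly coupled superconductor by a charged scalar that condenses outside a black hole [1,2]. The simplest version, the HHH model, has only this scalar and a Maxwell field, and its superconducting phase is homogeneous.

Real materials break translations, and holography offers two ways to do so. One imposes the breaking through sources [3]. The other lets it occur spontaneously, usually through Chern–Simons or axionic terms [4], or through a second gauge field. Striped superconductors and pair density waves have been built in this way [5]. These constructions locate a linear instability and follow particular branches numerically.

The HHH model itself has dark solitons and kink crystals [6], and excited states with radial nodes [7]. Xiang, Zhao and Wang [8] found numerically that the excited states develop a spontaneous modulation, which lowers their free energy but leaves it far above that of the ground state. They found no modulated ground state, and proposed searching for one with scalar self-interactions. Yu [9] has since proved, in AdS$_5$, that with a non-negative quartic coupling the nodeless condensate is the global minimum and is translation invariant. Attractive quartic and repulsive sextic terms are known to give first order transitions, and phase separation at fixed total charge [10]. That separation is between homogeneous phases, and does not by itself give a modulated ground state at fixed chemical potential.

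In this work we prove that a self-interaction alone can give such a ground state. To our knowledge this is the first example. The proof compares all static configurations, including those that do not solve the field equations.

The mechanism is Coulomb-frustrated phase separation in the bulk. It is familiar from nuclear pasta and doped antiferromagnets [11], and has been analysed rigorously in liquid drop models [12]. Our trial state is a lattice of droplets similar to gauged Q-balls [13], and it screens the electric field as a perforated conductor does [14]. Lattices of bulk solitons have appeared before for monopoles and baryons [15].

Section 2 sets up the variational problem. Section 3 states the theorem and proves it, treating the ground states in 3.1, the condensate in 3.2 and the free energy in 3.3. Section 4 gives our conclusions.

## 2 Holographic setup

After the usual probe rescaling, the matter Lagrangian is

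$$\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}-|(\nabla-iA)\psi|^2+2|\psi|^2-U(|\psi|),\qquad U(\psi)=\kappa^2\psi^4\Big(1-\frac{\psi^2}{v^2}\Big)^2 .\tag{2.1}$$

Setting $U=0$ gives the model of [2,8]. We assume throughout that

$$v\ge10^6,\qquad \kappa\ge v^3 .$$

The potential satisfies

$$U\ge\tfrac16\kappa^2\psi^4\ \text{ for }\psi\notin[\tfrac{3v}4,2v],\qquad \sqrt U\ge\tfrac3{16}\kappa v^2\ \text{ on }[\tfrac v2,\tfrac{3v}4],\qquad U\le\tfrac1{16}\kappa^2v^4\ \text{ on }[0,v].\tag{2.2}$$

The background is

$$ds^2=\frac1{z^2}\Big(-h\,dt^2+\frac{dz^2}h+dx^2+dy^2\Big),\qquad h=1-\frac{z^3}{z_h^3},\qquad T=\frac3{4\pi z_h}.$$

All fields have period $L$ in $x$ and $y$. We write

$$\langle f\rangle=\frac1{L^2}\int f\,\frac{dz\,dx\,dy}{z^4},\qquad |\nabla f|^2=z^2(hf_z^2+f_x^2+f_y^2).$$

Take $\psi$ real and $A=\phi\,dt$, and let $\omega=z\phi/\sqrt h$ be the local chemical potential. The static action per unit time and area is $J-S$, where

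$$S[\psi]=\big\langle|\nabla\psi|^2-2\psi^2+U\big\rangle,\qquad J[\psi,\phi]=\Big\langle\frac{z^2}{2h}|\nabla\phi|^2+\omega^2\psi^2\Big\rangle .$$

We admit every $\psi$ with $\langle|\nabla\psi|^2+\psi^2+\psi^8\rangle<\infty$. This forces the scalar source to vanish. The gauge field obeys $\phi=\mu$ at $z=0$, with $\mu>0$ constant, and $\phi=0$ at $z_h$.

Gauss's law states that $\phi$ minimizes $J$. The free energy density in the grand canonical ensemble is therefore

$$\Omega[\psi]=S[\psi]-\min_\phi J[\psi,\phi].\tag{2.3}$$

The minimizing $\phi$ is unique, by strict convexity. In particular $\Omega$ is unchanged on passing to a larger period cell. The maximum principle gives $0\le\phi\le\phi_N=\mu(1-z/z_h)$. Since $h\ge1-z/z_h$,

$$\omega^2\le\mu^2z^2(1-z/z_h)\le\tfrac4{27}\mu^2z_h^2 .\tag{2.4}$$

For complex $\psi$ and a spatial gauge field, the free energy is at least $\Omega[|\psi|]$. This follows from the diamagnetic inequality and the positivity of the magnetic energy. So we take $\psi\ge0$, and our lower bounds also cover excited states, kinks and superflows. A **ground state** is a non-negative minimizer of $\Omega$, and $\Omega_0$ denotes the minimum.

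We need two elementary facts. First, integrating by parts with $(h/z^3)'=-3/z^4$ gives, for integrable $f\ge0$,

$$3\langle f\rangle\le\langle|\nabla f|\rangle .\tag{2.5}$$

Taking $f=\psi^2$ yields $\frac94\langle\psi^2\rangle\le\langle|\nabla\psi|^2\rangle$, and hence

$$S[\psi]\ge\big\langle\tfrac19|\nabla\psi|^2+U\big\rangle.\tag{2.6}$$

Second, for any functions $\phi$ and $\eta$,

$$|\nabla(\phi\eta)|^2=\phi^2|\nabla\eta|^2+\nabla\phi\cdot\nabla(\phi\eta^2).\tag{2.7}$$

We call $E=\{3v/4\le\psi\le2v\}$ the dense region. To measure its walls, define

$$P=\min\{1,(4\psi/v-2)_+\},\qquad \Sigma=\langle|\nabla P|\rangle,\qquad \Sigma_e=\langle z|\partial_eP|\rangle,$$

where $e$ is a unit vector in the $(x,y)$ plane. Note that $P=1$ on $E$. The wall density $\Sigma_e$ vanishes whenever $\psi$ is invariant along $e$.

## 3 Analytical results

Let $T_c$ be the critical temperature of the HHH model, and put

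$$T_*=\frac{\mu}{\sqrt\kappa\,v},\qquad L_*=\frac{24}{\sqrt v\,T_*}.$$

Near the boundary we write $\psi=\psi^{(2)}z^2+\dots$ and $\phi=\mu-\rho z+\dots$, with $\langle\mathcal O_2\rangle=\sqrt2\,\psi^{(2)}$.

**Theorem.**

**(i)** A ground state exists for all $T,L>0$ and solves the field equations. For $T<T_c$ its condensate $\langle\mathcal O_2\rangle$ is positive at every boundary point. Moreover $T_*<T_c$.

**(ii)** For $T\ge T_*$ the ground state is unique and translation invariant.

**(iii)** Let $T\le10^{-3}T_*$ and $L\ge L_*$. Then

$$-4\mu^2T_*\le\Omega_0\le-\frac{\mu^2T_*}{144},\tag{3.1}$$

whereas every homogeneous configuration $\psi(z)$ has

$$\Omega[\psi]\ge-\tfrac92\,\mu^2\max\{T,\;T_*/\sqrt v\}\ \ge\ \Omega_0+\frac{\mu^2T_*}{500}.\tag{3.2}$$

Thus every ground state breaks translational symmetry. The pair $(\langle\mathcal O_2\rangle,\rho)$ is not constant on the boundary.

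**(iv)** There are absolute constants $v_0,c,C>0$ such that the following holds under the hypotheses of (iii) when $v\ge v_0$. Every configuration that is invariant along some direction has

$$\Omega[\psi]\ge-C\mu^2\max\{T,\;T_*/(\ln v)^{1/4}\}.\tag{3.3}$$

Every ground state has

$$\Sigma_e\ge c\,T_*^3/v^2\quad\text{for all }e,\tag{3.4}$$

and its pair $(\langle\mathcal O_2\rangle,\rho)$ is not invariant along any direction.

A rough estimate explains the scales. A wall of the dense region has tension of order $\kappa v^3$. A flat layer gains at most of order $\omega^2$ per unit proper area by screening, so it needs $\omega^2\sim\kappa v^3$. A droplet of proper size $1/v$ has area $v^{-2}$ and capacitance $v^{-1}$, so it needs only $\omega^2\sim\kappa v^2$. We now give the proof.

### 3.1 Solutions with broken translational symmetry

**Existence.** Using $\phi_N$ in (2.3), together with (2.6),

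$$\Omega[\psi]\ge-\frac{\mu^2}{2z_h}+\big\langle\tfrac19|\nabla\psi|^2+U-\mu^2z^2\psi^2\big\rangle .$$

For $z<1/(3\mu)$, the last term contributes at most $\frac4{81}\langle|\nabla\psi|^2\rangle$ in magnitude. The remaining region has finite volume, and there $\mu^2z^2\psi^2\le U/2+\text{const}$. A minimizing sequence is therefore bounded in the norms that define the admissible class.

The functional $S$ is weakly lower semicontinuous, by positivity of its quadratic part and Fatou's lemma. For fixed $0\le\phi\le\phi_N$, the term $\langle\omega^2\psi^2\rangle$ is weakly continuous, by Rellich's theorem and because $\omega\le\mu z$ tends to zero at the boundary. Hence $-\min_\phi J$ is a supremum of weakly continuous functionals. So $\Omega$ is weakly lower semicontinuous and attains its minimum.

**Regularity.** For large $\psi$ we have $dU/d(\psi^2)>2+\frac4{27}\mu^2z_h^2$. By (2.4), truncating an unbounded $\psi$ at a high level lowers $\Omega$. So a ground state is bounded. The ratio $\phi/h$ is bounded too, as required at the horizon.

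Since the minimizing $\phi$ is unique, it can be held fixed in the first variation of (2.3). With $\psi=z\chi$ this gives the field equations

$$\begin{aligned}(h\chi_z)_z+\chi_{xx}+\chi_{yy}&=\Big(\frac z{z_h^3}-\frac{\phi^2}h\Big)\chi+2\kappa^2\chi^3\Big(1-\frac{z^2\chi^2}{v^2}\Big)\Big(1-\frac{2z^2\chi^2}{v^2}\Big),\\ h\phi_{zz}+\phi_{xx}+\phi_{yy}&=2\chi^2\phi .\end{aligned}\tag{3.5}$$

Near $z=0$, the function $\chi$ lies in $H^1$ and has zero trace. Because $\psi$ is bounded, the nonlinearity is $O(\chi^3)$, which is subcritical in three dimensions. Elliptic regularity then makes $\chi$ and $\phi$ smooth on $0\le z<z_h$.

**A lattice of droplets.** We now prove the upper bound in (3.1). Set

$$a=\frac{24}{T_*},\qquad R=\frac av,\qquad \delta=\frac{4a}{\kappa v}.$$

Since $L\ge L_*=a/\sqrt v$, we can choose a spacing $b$ that divides $L$ and satisfies $aR/4<b^2\le aR$.

Place a cube of half-side $R$ at each point of a square lattice of spacing $b$ in the plane $z=a$. Let $\psi=v$ in each cube. Let $\psi$ fall linearly to zero across a cubical shell of thickness $\delta$, and vanish elsewhere. These droplets are disjoint, and they lie outside the horizon because $z_h>238/T_*$.

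We first bound $S$. Drop the negative term $-2\psi^2$. Since $U(v)=0$, only the shells contribute. Each has coordinate volume at most $24(R+\delta)^2\delta$. On it, by (2.2), the integrand with respect to $dz\,dx\,dy$ is at most

$$\frac{v^2}{\delta^2z^2}+\frac{\kappa^2v^4}{16z^4}\le\frac{\kappa^2v^4}{8a^4}\Big(1-\frac2v\Big)^{-4}.$$

One droplet therefore costs at most $13\kappa v/a$. As $\kappa v^2=\mu^2a^2/576$,

$$S\le\frac{13\kappa v}{ab^2}\le\frac{52}{576}\,\frac{\mu^2}a.\tag{3.6}$$

We next bound $J$ from below, for every $\phi$. Fix one lattice cell. For $0<z<a$ let $s(z)=\min\{a-z,b/2\}$. Let $f(z)$ be the mean of $\phi$ over the horizontal square of half-side $s(z)$ centred on the droplet's axis. These squares sweep out a prism, followed by a pyramid whose apex is the centre of the droplet.

In the pyramid, $f'$ is the mean of $\phi_z-(x\phi_x+y\phi_y)/s$, with $x,y$ measured from the axis. The mean of $1+(x^2+y^2)/s^2$ is $5/3$. So $f'^2$ is at most $5/3$ times the mean of $\phi_z^2+\phi_x^2+\phi_y^2$.

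Using $h\le1$, the integral $\mathcal J$ that this cell contributes to $L^2J$ obeys

$$\mathcal J\ge\frac{b^2}2\int_0^{a-b/2}f'^2\,dz+\frac65\int_{a-b/2}^as^2f'^2\,dz+\frac{4v^2}{a^2}\int_{a-R}^as^2f^2\,dz .$$

With $\theta=\min\{1,s^3/R^3\}$ we have

$$\mu=-\int_0^a(\theta f)'\,dz=-\int_0^a\theta f'\,dz+\int_{a-R}^a\frac{3s^2}{R^3}f\,dz .$$

The Cauchy–Schwarz inequality now gives

$$\mu^2\le\mathcal J\Big[\frac{2a}{b^2}+\frac56\cdot\frac6{5R}+\frac{3a^2}{4v^2R^3}\Big]=\mathcal J\Big[\frac{2a}{b^2}+\frac7{4R}\Big].$$

Because $b^2\le aR$, it follows that $J\ge4\mu^2/(15a)$. Combining this with (3.6),

$$\Omega_0\le\Big(\frac{52}{576}-\frac4{15}\Big)\frac{\mu^2}a\le-\frac{\mu^2}{6a}=-\frac{\mu^2T_*}{144}.$$

### 3.2 Condensate and temperature

**Onset of the condensate.** Let

$$B[\xi]=\langle|\nabla\xi|^2-2\xi^2-\omega_N^2\xi^2\rangle,\qquad \omega_N=z\phi_N/\sqrt h.$$

This form does not involve $U$, and by definition it acquires a negative direction exactly when $T<T_c$. If $B\ge0$, using $\phi_N$ in (2.3) shows that $\psi=0$ is a ground state. If $B[\xi]<0$, then

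$$\Omega[\epsilon\xi]=\Omega[0]+\epsilon^2B[\xi]+o(\epsilon^2)<\Omega[0]$$

for small $\epsilon$. For $z_h=1$, the choice $\xi=z^2$ gives $B\le1-\mu^2/36$. Thus $T_c\ge\mu/8\pi>T_*$.

Below $T_c$ a ground state is therefore nonzero. The strong maximum principle and Hopf's lemma, applied to (3.5), give $\chi>0$ in the bulk and $\psi^{(2)}=\chi_z|_{z=0}>0$. This completes (i).

**Bulk modulation is visible on the boundary.** Suppose that $\psi^{(2)}$ and $\rho$ are both invariant along $e$. Then $(\partial_e\chi,\partial_e\phi)$ solves the linearization of (3.5) with zero Cauchy data at $z=0$. Both equations have the principal part $h\partial_z^2+\partial_x^2+\partial_y^2$.

Extend this pair by zero to $z<0$. By Aronszajn's unique continuation theorem [16], a solution of such a system that vanishes on an open set vanishes identically. So $\psi$ is invariant along $e$. The boundary statements in (iii) and (iv) therefore follow from the bulk ones.

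**Screening the dense region.** Call $\zeta$ a cutoff if $0\le\zeta\le1$ and $\langle|\nabla\zeta|^2+\zeta^2\rangle<\infty$. A cutoff vanishes at $z=0$, so multiplying $\phi$ by $1-\zeta$ preserves the boundary conditions. Define

$$\Gamma_a(\zeta)=\big\langle\tfrac12|\nabla\zeta|^2+4v^2\,\mathbf 1_{E\cap\{z<a\}}(1-\zeta)^2\big\rangle .$$

**Lemma 1.** For every $\psi$ there is a cutoff with $\Gamma_{z_h}(\zeta)\le4v\Sigma$.

*Proof.* We use Ledoux's heat semigroup argument [17]. The Euclidean black brane is a complete manifold with $\mathrm{Ric}=-3g$, and $\langle\cdot\rangle$ is proportional to its volume integral. Its heat semigroup $H_t$ preserves independence of Euclidean time.

The reverse Poincaré inequality under this Ricci bound [18, Theorem 4.7.2] gives

$$|\nabla H_tf|^2\le\frac{3\|f\|_\infty^2}{1-e^{-6t}}\le\frac{\|f\|_\infty^2}t\qquad(0<t\le1/6).$$

Take $\zeta=H_tP$ with $\sqrt t=1/(4v)$. Then

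$$\langle|\nabla\zeta|^2\rangle=\langle\nabla P\cdot\nabla H_{2t}P\rangle\le\Sigma/\sqrt{2t}.$$

Since $P=1$ on $E$,

$$\langle\mathbf 1_E(1-\zeta)^2\rangle\le\langle\mathbf 1_E(P-H_tP)\rangle=\int_0^t\langle\nabla H_s\mathbf 1_E\cdot\nabla P\rangle\,ds\le2\sqrt t\,\Sigma .$$

Hence $\Gamma_{z_h}\le(\sqrt2+2)v\Sigma$. ∎

**Proof of (ii).** Let $T\ge T_*$. By (2.4), every solution of Gauss's law has $\omega^2\le w$, where $w=\kappa v^2/100$.

Let $\psi$ be a ground state, and fold it to

$$\tilde\psi=\min\{\psi,(v/2-\psi)_+\}.$$

Let $\tilde\phi$ minimize $J[\tilde\psi,\cdot]$, and take the cutoff of Lemma 1 for $\psi$. Use (2.7), and test Gauss's law for $\tilde\phi$ against $\tilde\phi[(1-\zeta)^2-1]$. The result is

$$J[\psi,(1-\zeta)\tilde\phi]-J[\tilde\psi,\tilde\phi]=\Big\langle\tilde\omega^2\big[\tfrac12|\nabla\zeta|^2+(1-\zeta)^2(\psi^2-\tilde\psi^2)\big]\Big\rangle .$$

Consequently $\Omega[\psi]-\Omega[\tilde\psi]\ge\langle I\rangle-4vw\Sigma$, where

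$$I=|\nabla\psi|^2-|\nabla\tilde\psi|^2+U(\psi)-U(\tilde\psi)-(2+w\mathbf 1_{E^c})(\psi^2-\tilde\psi^2).$$

There are four regions.

- Where $\psi\le v/4$, we have $I=0$.
- Where $v/4<\psi\le v/2$, the gradient terms cancel. With $u=\psi^2$, we have $dU/du\ge\frac34\kappa^2u$ for $u\le v^2/4$. Hence $U(\psi)-U(\tilde\psi)\ge\frac3{128}\kappa^2v^2(\psi^2-\tilde\psi^2)$, and $I>0$.
- Where $\psi>v/2$ outside $E$, we have $\tilde\psi=0$, and (2.2) gives $U/2>(2+w)\psi^2$. So $I>|\nabla\psi|^2+U/2\ge\frac1{16}\kappa v^3|\nabla P|$.
- On $E$ we have $I\ge-8v^2$. Also $\langle\mathbf 1_E\rangle\le\langle P\rangle\le\Sigma/3$, by (2.5).

The total coefficient of $\Sigma$ is $(\frac1{16}-\frac1{25})\kappa v^3-\frac83v^2$, which is positive. Minimality of $\psi$ forces $\Sigma=0$, so $E$ has measure zero. It also forces the second and third regions to have measure zero. Thus $\psi\le v/4$.

The last step is the known convexity argument [19,9]. Regard $\Omega$ as a functional of $u$ on $0\le u\le v^2/16$. The term $|\nabla\sqrt u|^2$ is convex, and $U$ is strictly convex there. The term $-\min_\phi J$ is a supremum of affine functionals of $u$. So the ground state is unique, and must equal all its translates. ∎

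The same convexity holds for all $u$ if $U$ is convex in $\psi^2$, for example if $U=0$. Averaging $\psi^2$ over translations then never raises $\Omega$. A non-convex potential is therefore necessary for a gap such as (3.2), which explains why [8] found no modulated ground state.

### 3.3 Free energy

All the remaining bounds come from one inequality.

**Lemma 2.** For every $\psi$, every $0<a\le z_h$ and every cutoff $\zeta$,

$$\Omega[\psi]\ge\frac{\kappa v^3}{46}\Sigma-\frac{\mu^2}{2a}-\frac{\mu^4a}{\kappa^2}-\frac4{27}\mu^2a^2\,\Gamma_a(\zeta).\tag{3.7}$$

*Proof.* Put $\phi_a=\mu(1-z/a)_+$ and $\omega_a=z\phi_a/\sqrt h$. By (2.7),

$$J[\psi,(1-\zeta)\phi_a]=\frac{\mu^2}{2a}+\Big\langle\omega_a^2\big[\tfrac12|\nabla\zeta|^2+(1-\zeta)^2\psi^2\big]\Big\rangle .$$

Since $h\ge1-z/a$, we have $\omega_a^2\le\frac4{27}\mu^2a^2$ and $\langle\omega_a^4\rangle\le\mu^4a/3$. The gradient of $\zeta$ and the region $E$ thus give the last term of (3.7).

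Split $U$ in (2.6) into two halves. Outside $E$, one half gives

$$\omega_a^2\psi^2-\tfrac12U\le\omega_a^2\psi^2-\tfrac1{12}\kappa^2\psi^4\le3\omega_a^4/\kappa^2 .$$

The other half gives

$$\tfrac19|\nabla\psi|^2+\tfrac12U\ge\tfrac{\sqrt2}3\sqrt U\,|\nabla\psi|\ge\tfrac{\sqrt2}{64}\kappa v^3|\nabla P|\ge\tfrac1{46}\kappa v^3|\nabla P| .$$

Adding these estimates proves (3.7). ∎

**General configurations.** Take $a=1/(6T_*)$, so that $\mu^2a^2=\kappa v^2/36$, and use the cutoff of Lemma 1. The last term of (3.7) is then at most $\frac4{243}\kappa v^3\Sigma$ in magnitude, and the first term absorbs it. Hence $\Omega\ge-4\mu^2T_*$, which completes (3.1).

**Homogeneous configurations.** Let $\psi=\psi(z)$. It is continuous for $0<z<z_h$ and tends to zero at the boundary. Set

$$a_1=\min\{z_h/2,\ \sqrt v/(6T_*)\}.$$

Let $a$ be the first point at which $\psi=3v/4$, if there is one below $a_1$. Otherwise let $a=a_1$.

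In both cases $\Gamma_a(0)=0$ and $\mu^2a^2\le\kappa v^3/36$. As $\kappa\ge v^3$, (3.7) becomes

$$\Omega\ge\frac{\kappa v^3}{46}\Sigma-\frac{19}{36}\frac{\mu^2}a .$$

If $a<a_1$, then $P$ rises from $0$ to $1$ within $(0,a]$, where $h\ge7/8$. So $\Sigma\ge\sqrt{7/8}\,a^{-3}$. The first term then exceeds $0.73\,\mu^2/a$, and $\Omega>0$.

If $a=a_1$, then

$$\Omega\ge-\frac{19}{36}\mu^2\max\Big\{\frac{8\pi T}3,\ \frac{6T_*}{\sqrt v}\Big\}\ge-\frac92\mu^2\max\Big\{T,\ \frac{T_*}{\sqrt v}\Big\}.$$

Under the hypotheses of (iii), the right side is at least $-0.0045\,\mu^2T_*$. Since $\frac1{144}-0.0045>\frac1{500}$, this proves (3.2) and completes (iii). ∎

**Stripes.** The capacity of a thin wire decreases only logarithmically with its radius. This improves Lemma 1 for configurations that vary little along one direction. The covering argument below is a form of Gustin's boxing inequality [20]. From here on, $C$ denotes absolute constants.

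Call $e$ rational if it is parallel to a vector $(p,q)\in\mathbb Z^2$, and put $\ell_0=L\sqrt{p^2+q^2}$.

**Lemma 3.** Let $e$ be rational, and let $a\le z_h/2$ be a rational multiple of $\ell_0$. On a suitable larger period cell there is a cutoff with

$$\Gamma_a(\zeta)\le C\Big(\frac v{\sqrt{\ln v}}\,\Sigma+v^2\Sigma_e\Big).$$

*Proof.* Rotate the axes so that $e$ points along $y$. Then $\psi$ has period $\ell$ in both coordinates, where $\ell$ is a common multiple of $\ell_0$ and $2a$.

Tile $\{0<z<a\}$ by cubes $K$ of side $z_K=2^{-j}a$, $j\ge1$, with $K$ lying in $z_K<z<2z_K$. Rescale each $K$ to a unit cube. Since $h\ge7/8$, the norm $|\nabla\cdot|$ becomes uniformly comparable to the Euclidean one. The measure in $\langle\cdot\rangle$ becomes comparable to $\ell^{-2}z_K^{-1}$ times Lebesgue measure.

In the rescaled cube put

$$\sigma_K=\int_K(|\nabla P|+P),\qquad \tau_K=\int_K|P_y| .$$

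*Step 1: choice of a slice.* By Fubini's theorem and the coarea formula, there are a slice $y=y_0$ and a level $\lambda\in(0,\frac12)$ for which

$$G=\{(z,x):P(z,x,y_0)>\lambda\}$$

satisfies $|G|+\mathrm{Per}(G)\le4\sigma_K$. The perimeter is taken in the open unit square.

If a point of $E\cap K$ has $(z,x)\notin G$, then $P$ changes by at least $\frac12$ along the $y$-line through it. Such points have total volume at most $2\tau_K$.

*Step 2: covering $G$.* Take the maximal dyadic squares $Q$ with $|G\cap Q|\ge|Q|/8$, and let $r_Q$ be their sides. They are disjoint and cover $G$ up to a null set.

If $Q$ is the whole square, then $r_Q=1\le8|G|$. Otherwise maximality gives $|G\cap Q|<|Q|/2$, and the relative isoperimetric inequality gives $r_Q\le C\,\mathrm{Per}(G;Q)$. In either case

$$\sum_Qr_Q\le C\sigma_K .$$

*Step 3: screening the large squares.* Let $\epsilon=1/(v\sqrt{\ln v})$. The squares with $r_Q\le\epsilon$ have total area at most $C\epsilon\sigma_K$, and we leave them unscreened.

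For $r_Q>\epsilon$, let $d$ be the distance to $Q$ in the $(z,x)$ plane, and put

$$\zeta_Q=\Big(1-\frac{\ln(1+d/r_Q)}{\ln(1+1/(4r_Q))}\Big)_+ .$$

This equals $1$ on $Q$ and vanishes for $d\ge\frac14$. The curve at distance $d$ has length at most $2\pi(r_Q+d)$, and $r\ln(1+1/(4r))$ increases with $r$. The planar Dirichlet integral of $\zeta_Q$ is therefore at most

$$\frac{2\pi}{\ln(1+1/(4r_Q))}\le\frac{2\pi r_Q}{\epsilon\ln(1+1/(4\epsilon))}\le\frac{Cv}{\sqrt{\ln v}}\,r_Q .$$

Multiply $\zeta_Q$ by a fixed function of $y$ that equals $1$ on $K$ and vanishes at distance $\frac14$ from it. By Poincaré's inequality, the three-dimensional Dirichlet integral obeys the same bound with a different $C$.

*Step 4: summation.* By (2.5),

$$\sum_K\ell^{-2}z_K^{-1}\sigma_K\le C\Sigma,\qquad \sum_K\ell^{-2}z_K^{-1}\tau_K\le C\Sigma_e .$$

In particular, only finitely many squares have $r_Q>\epsilon$. Let $\zeta$ be the maximum of their cutoffs. It is Lipschitz and supported away from $z=0$ and $z=z_h$. Its Dirichlet integral is at most the sum of theirs, hence at most $Cv\Sigma/\sqrt{\ln v}$.

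The part of $E\cap\{z<a\}$ on which $\zeta\ne1$ has measure at most $C(\epsilon\Sigma+\Sigma_e)$. Multiplying this by $4v^2$ proves the lemma. ∎

**Proof of (iv).** Choose a small absolute constant $c_1\le1$, and let

$$a\le a_2=\min\{z_h/2,\ c_1(\ln v)^{1/4}/T_*\}.$$

Then $\mu^2a^2\le c_1^2\kappa v^2\sqrt{\ln v}$. Insert Lemma 3 in (3.7). For small enough $c_1$, the first term of (3.7) absorbs the contribution proportional to $\Sigma$. Also $\mu^2a^2/\kappa^2\le\sqrt{\ln v}/v<0.01$. Therefore

$$\Omega[\psi]\ge-0.51\,\frac{\mu^2}a-C\mu^2a^2v^2\,\Sigma_e .\tag{3.8}$$

For fixed $\psi$ the right side is continuous in $a$ and $e$. So (3.8) holds for all $a\le a_2$ and all directions.

If $\psi$ is invariant along $e$, then $\Sigma_e=0$, and the choice $a=a_2$ gives (3.3).

Finally let $\psi$ be a ground state. Choose $v_0$ with $c_1(\ln v_0)^{1/4}\ge100$. Then $a=100/T_*$ is allowed, because $z_h>238/T_*$. Comparing (3.8) with (3.1),

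$$10^4\,C\,\frac{v^2\Sigma_e}{T_*^2}\ge\Big(\frac1{144}-0.0051\Big)T_*>0 .$$

This is (3.4). ∎

## 4 Conclusions

We have shown that a scalar self-interaction is enough to break translations in the ground state of the s-wave holographic superconductor. On cooling, the model condenses at the usual $T_c$ and stays homogeneous down to $T_*$. By $10^{-3}T_*$ it is modulated, and it remains so at all lower temperatures.

The modulated states of [8] are excited, and their mean condensate vanishes at a finite temperature. Ours are global minima of the free energy, with an everywhere positive condensate. For $v\ge v_0$ they lie outside the one-directional ansatz of [8]. The bounds (3.2) and (3.4) are uniform in $L$, so the effect is neither a finite-size effect nor a separation into a few macroscopic domains.

The comparison with homogeneous states is not special to (2.1). Consider

$$U=\kappa^2v^2\psi^2(1-\psi^2/v^2)^2,$$

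which is the quartic–sextic model of [10] with a heavy scalar. It obeys the first two bounds in (2.2), so Lemma 2 and the first inequality in (3.2) are unchanged. In the third bound $\frac1{16}$ becomes $\frac4{27}$, which replaces $13$ by $21$ in (3.6). Under the hypotheses of (iii), the droplet lattice then has $\Omega\le-\mu^2T_*/200$, still below every homogeneous configuration.

The result has limits. We worked in the probe limit. The couplings are very large, no constant was optimized, and $v_0$ was not computed. The droplet lattice is only a trial state, so we have not identified the optimal lattice or proved long-range periodic order as $L\to\infty$. The order of the transition and its position between $10^{-3}T_*$ and $T_*$ also remain open. It would be useful to learn how weak a non-convex interaction can be and still produce this phase, and whether the phase survives backreaction.
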